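\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\CC}{\mathbb C}
\newcommand{\A}{\mathbb A}
\newcommand{\PP}{\mathbb P}
\newcommand{\LL}{\mathbb L}
\newcommand{\OO}{\mathcal O}
\newcommand{\KV}{K_0(\operatorname{Var}_\CC)}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\Hyp}{Hyp}
\DeclareMathOperator{\Bl}{Bl}

\title{On the Cut-and-Paste Question for Complex Surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

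\begin{document}
\begin{abstract}
Larsen and Lunts asked whether varieties with the same class in the Grothendieck ring are piecewise isomorphic. Over the complex numbers, the only open dimension is two. We answer the question positively for all irreducible surfaces, except possibly those ruled over a curve whose Jacobian has an endomorphism ring other than the ring of integers of a number field. The main step is to show that $L$-equivalent smooth projective varieties have stably Hodge isometric integral cohomology. This separates curves with isomorphic unpolarised Jacobians. We do not settle the remaining ruled surfaces, and we show that stable isometry alone cannot do so.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
A variety is a reduced separated scheme of finite type over $\CC$. We write $\KV$ for the Grothendieck ring of varieties and $\LL$ for the class of $\A^1$. Two varieties are \emph{piecewise isomorphic} if they have finite partitions into locally closed subvarieties that are isomorphic in pairs. Such varieties have the same class in $\KV$, and Larsen and Lunts asked about the converse.

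\begin{question}\cite[Question 1.2]{LL03}\label{q}
If $[X]=[Y]$ in $\KV$, are $X$ and $Y$ piecewise isomorphic?
\end{question}

Liu and Sebag gave a positive answer in dimension at most one, for connected smooth projective surfaces, and for varieties containing only finitely many rational curves \cite{LS10}. Borisov found a counterexample in high dimension \cite{Bor18}. Hassett and Lai constructed non-isomorphic K3 surfaces $S,S'$ with $[S\times\A^1]=[S'\times\A^1]$ \cite{HL18}, so the answer is negative in every dimension at least three.

This leaves dimension two, where the difficulty lies with ruled surfaces. For a variety $X$ of dimension at most two, consider the irreducible components that are birational to $C\times\PP^1$ for a smooth projective curve $C$ of positive genus. We call these curves, listed with multiplicity, the \emph{base curves} of $X$. We say that a curve $C$ has \emph{maximal endomorphisms} if $\End(J(C))$ is the ring of integers of a number field.

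\begin{theorem}[See Theorem \ref{thm:surfaces}]\label{intro:surfaces}
Let $X$ be a variety of dimension at most two whose base curves have maximal endomorphisms and pairwise non-isogenous Jacobians. Then every variety $Y$ with $[Y]=[X]$ is piecewise isomorphic to $X$.
\end{theorem}

There is no smoothness or properness assumption, and no assumption on $Y$. For an irreducible surface the condition on isogenies is empty.

For $X=C\times\A^1$, the question is whether $\LL\cdot[C]$ determines $C$. Following Kuznetsov and Shinder \cite{KS18}, we call $X$ and $Y$ \emph{$L$-equivalent} if $[X]-[Y]$ is annihilated by a power of $\LL$.

\begin{theorem}[See Theorem \ref{thm:curves}]\label{intro:curves}
Let $C$ be a smooth projective curve with maximal endomorphisms. Then every smooth projective curve that is $L$-equivalent to $C$ is isomorphic to $C$.
\end{theorem}

The closest earlier work is that of Efimov. He used integral Hodge structures to prove that $L$-equivalent abelian varieties with endomorphism ring $\Z$ are isomorphic \cite{Efi18}. Together with the Torelli theorem, his argument gives Theorem \ref{intro:curves} when $\End(J(C))=\Z$. Our results also cover real and complex multiplication by the ring of integers. There, integral Hodge structures are not enough, because distinct curves can have isomorphic Jacobians (Example \ref{ex:humbert}).

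These results fall short of a full answer to Question \ref{q} in dimension two. We do not settle it for base curves whose Jacobians are non-simple, or have non-commutative or non-maximal endomorphism rings, or are isogenous to one another.

\subsection{Proof strategy}
We keep the cup product in Efimov's Hodge realisation. For a smooth projective variety $X$ and $w\in\{0,1\}$, let $H^{(w)}(X)$ be the sum of the integral cohomology groups of $X$ in degrees congruent to $w$ modulo $2$. We divide out torsion and Tate twist each summand to weight $w$. Poincar\'e duality makes this a unimodular lattice.

\begin{theorem}[See Corollary \ref{cor:stable}]\label{intro:stable}
Let $X$ and $Y$ be $L$-equivalent smooth projective varieties. For each $w$ there are a unimodular Hodge lattice $N$ and a Hodge isometry
\[
H^{(w)}(X)\perp N\simeq H^{(w)}(Y)\perp N.
\]
\end{theorem}

Poincar\'e duality is known to give additive invariants with values in Witt and Grothendieck--Witt groups \cite{BSY10,AMBOWZ22}. Theorem \ref{intro:stable} comes from a version of this construction for integral Hodge structures.

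It remains to cancel $N$, whose form need not be a polarisation. Two forms on a simple Hodge structure $T$ differ by a self-adjoint rational endomorphism. Meinsma used this, with a comparison of discriminants, for K3 surfaces with $\End(T)=\Z$ \cite{Mei24}. For larger endomorphism rings, the discriminant only determines the norm of this endomorphism. We instead regard the endomorphism as a value of a hermitian form on $\Hom(T,-)$, and we take the determinant of this hermitian module. Without the form, the determinant of $\Hom(T,-)$ is the ideal class used by Ganz and by Becerra and Lupercio, see \cite[\S4]{BL26}.

\subsection{Structure of the paper}
Section \ref{sec:lattices} introduces the Grothendieck group of unimodular Hodge lattices. Section \ref{sec:cancel} proves the cancellation result and shows that its hypothesis cannot be dropped. Section \ref{sec:real} proves Theorem \ref{intro:stable}. Section \ref{sec:app} contains the applications to curves and surfaces, and some consequences for cubics and K3 surfaces.

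\section{Hodge lattices and their Grothendieck group}\label{sec:lattices}
\subsection{Hodge lattices}
Fix $w\in\{0,1\}$. Integral Hodge structures are free of finite rank and polarisable, but not necessarily effective. Their rationalisations are therefore semisimple. The symbols $\Hom$ and $\End$ refer to morphisms of Hodge structures.

\begin{definition}
A \emph{Hodge lattice} of weight $w$ is an integral Hodge structure $H$ of weight $w$ with a non-degenerate $(-1)^w$-symmetric form
\[
(\ ,\ )\colon H\otimes H\to\Z(-w)
\]
that is a morphism of Hodge structures. The form need not be a polarisation.
\end{definition}

A \emph{Hodge isometry} is an isomorphism of Hodge structures that preserves the forms. We write $H\perp H'$ for the orthogonal sum. We put $H^+=H$, and $H^-$ denotes $H$ with the opposite form.

The \emph{discriminant} $\disc(H)$ is the absolute value of the determinant of a Gram matrix, and $H$ is \emph{unimodular} if $\disc(H)=1$. The discriminant is multiplicative in orthogonal sums, and passing to a sublattice of index $m$ multiplies it by $m^2$. If a sub-Hodge structure $S\subset H$ is unimodular for the restricted form, then $H=S\perp S^\perp$ as Hodge lattices.

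For a simple polarisable rational Hodge structure $V$ of weight $w$, let $H_V$ be the intersection of $H$ with the $V$-isotypic part of $H_\Q$.

\begin{lemma}\label{lem:isotypic}
If $V\not\simeq V'$, then $H_V$ and $H_{V'}$ are orthogonal. In particular, $H_V$ is a Hodge lattice. Moreover, $(H\perp N)_V=H_V\perp N_V$.
\end{lemma}
\begin{proof}
A non-zero pairing $V\otimes V'\to\Q(-w)$ gives an isomorphism $V\simeq (V')^\vee(-w)$, and a polarisation identifies the latter with $V'$. Hence the isotypic decomposition of $H_\Q$ is orthogonal, and the form is non-degenerate on each summand. The last assertion is clear.
\end{proof}

\subsection{The Grothendieck group}
Hodge isometry classes of unimodular Hodge lattices of weight $w$ form a commutative monoid under $\perp$. Let $G_w$ be its group completion. Thus $[H]=[H']$ in $G_w$ if and only if $H\perp N\simeq H'\perp N$ for some unimodular Hodge lattice $N$. The rule $[H]\mapsto[H^-]$ defines an involution $a\mapsto a^-$ of $G_w$.

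For an integral Hodge structure $P$ of weight $w$, let $\Hyp(P)$ be the unimodular Hodge lattice $P\oplus P^\vee(-w)$, in which the two summands are totally isotropic and are paired by evaluation. The next lemma is the usual comparison of metabolic and hyperbolic forms. We include the proof to check that it respects Hodge structures.

\begin{lemma}\label{lem:metabolic}
Let $H$ be a Hodge lattice with a decomposition $H=P\oplus Q$ of Hodge structures. Suppose that $P$ is totally isotropic and that the pairing $P\times Q\to\Z$ is perfect. Then $H$ is unimodular, and $[H]=[\Hyp(P)]$ in $G_w$.
\end{lemma}
\begin{proof}
The block form of the Gram matrix shows that $H$ is unimodular. In $H\perp H^-$, the sub-Hodge structures $\{(p,0)\mid p\in P\}$ and $\{(q,q)\mid q\in Q\}$ are totally isotropic and perfectly paired. Their sum $S$ is therefore Hodge isometric to $\Hyp(P)$.

A pair $(u,v)$ lies in $S^\perp$ if and only if $u\in P$ and $(u,q)_H=(v,q)_H$ for all $q\in Q$. For every $v\in H$ there is exactly one such $u$. Since $P$ is totally isotropic, the second projection is a Hodge isometry $S^\perp\simeq H^-$. Hence $H\perp H^-\simeq\Hyp(P)\perp H^-$.
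\end{proof}

Let $A$ be a unimodular Hodge lattice. We apply the lemma to $A\perp A^-$, with $P$ the diagonal and $Q$ the first summand, and obtain
\begin{equation}\label{eq:hyp}
[\Hyp(A)]=[A]+[A^-].
\end{equation}

\begin{lemma}\label{lem:triangular}
Let $A$ be a unimodular Hodge lattice and let $s=\pm1$. Let $H$ be a Hodge lattice whose Hodge structure is a sum $A_1\oplus\dots\oplus A_m$ of copies of $A$. Suppose that, for $x\in A_k$ and $y\in A_l$,
\[
(x,y)_H=\begin{cases}0&\text{if }k+l\le m,\\ s\,(x,y)_A&\text{if }k+l=m+1.\end{cases}
\]
Then $H$ is unimodular, and
\[
[H]=[A^{s}]+[A^{-s}]+[A^{s}]+\cdots\qquad(m\text{ terms}).
\]
\end{lemma}
\begin{proof}
This is clear for $m\le1$, so let $m\ge2$. Then $A_1$ is totally isotropic and perfectly paired with $A_m$. By Lemma \ref{lem:metabolic} and \eqref{eq:hyp}, the sublattice $S=A_1\oplus A_m$ is unimodular of class $[A]+[A^-]$.

Put $B=A_2\oplus\dots\oplus A_{m-1}$, which is orthogonal to $A_1$. For $x\in B$ there is a unique $\alpha(x)\in A_1$ such that $x+\alpha(x)$ is orthogonal to $A_m$, and $\alpha$ is a morphism of Hodge structures. The map $x\mapsto x+\alpha(x)$ is an isomorphism $B\simeq S^\perp$. It preserves the form, because $A_1$ is orthogonal to $A_1\oplus B$. Hence $H\simeq S\perp B$. After shifting the indices by one, $B$ satisfies the hypothesis with $m-2$ summands and the same sign $s$. We conclude by induction.
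\end{proof}

\section{Stable isometries and isometries}\label{sec:cancel}
The following is our main tool for removing a common orthogonal summand.

\begin{proposition}\label{prop:cancel}
Let $H,H',N$ be Hodge lattices of weight $w$ with a Hodge isometry $H\perp N\simeq H'\perp N$. Let $V$ be a simple rational Hodge structure that occurs exactly once in $H_\Q$, and suppose that $K=\End(V)$ is commutative. Put
\[
T=H_V,\qquad T'=H'_V,\qquad c=[\OO_K:\End(T)].
\]
Then there is a Hodge isometry $f\colon T_\Q\simeq T'_\Q$ with $f(T[1/c])=T'[1/c]$. In particular, if $\End(T)=\OO_K$, then $T$ and $T'$ are Hodge isometric.
\end{proposition}
\begin{proof}
By Lemma \ref{lem:isotypic}, there is a Hodge isometry
\begin{equation}\label{eq:isotypic}
T\perp N_V\simeq T'\perp N_V.
\end{equation}
Comparing ranks and discriminants, we see that $T'_\Q\simeq V$ as Hodge structures and that
\begin{equation}\label{eq:disc}
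\disc(T)=\disc(T').
\end{equation}
Identify $V$ with $T_\Q$. Taking adjoints for the form on $V$ gives an automorphism $a\mapsto\bar a$ of the number field $K$, of order at most two. Let
\[
T^\circ=\{x\in T\mid \OO_Kx\subset T\}
\]
be the largest $\OO_K$-stable sublattice of $T$. Since $c\,\OO_K\subset\End(T)$, it contains $cT$.

\emph{Step 1: hermitian modules.} Let $W$ be a Hodge lattice with $W=W_V$, and put $M(W)=\Hom(T^\circ,W)$. Under precomposition, this is a finitely generated torsion-free $\OO_K$-module, hence projective. Its rank is the multiplicity of $V$ in $W_\Q$. For $f,g\in M(W)$, there is a unique $\phi(f,g)\in K$ such that
\[
(f(x),g(y))_W=(\phi(f,g)x,y)_V\qquad\text{for all }x,y\in V.
\]
Indeed, $\phi(f,g)$ is the composition of $f$ with the adjoint of $g$, and both are morphisms of Hodge structures.

The pairing $\phi$ is linear in $f$. As both forms are $(-1)^w$-symmetric, we have $\phi(g,f)=\overline{\phi(f,g)}$. If $\phi(f,g)=0$ for all $g$, then $f(V)$ is orthogonal to $W_\Q$, so $f=0$. Thus $\phi$ is a non-degenerate $K$-valued hermitian form on $M(W)$.

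This construction respects Hodge isometries and orthogonal sums. So \eqref{eq:isotypic} gives an isometry of hermitian modules
\begin{equation}\label{eq:herm}
M(T)\perp M(N_V)\simeq M(T')\perp M(N_V).
\end{equation}
If $a\in K$ satisfies $aT^\circ\subset T$, then $aT^\circ$ is an $\OO_K$-stable subgroup of $T$. Hence $aT^\circ\subset T^\circ$, and so $a\in\OO_K$. Therefore $M(T)=\OO_K$, with the form $\phi(a,b)=a\bar b$.

\emph{Step 2: determinants.} Consider invertible $\OO_K$-modules with a non-degenerate $K$-valued hermitian form. Their isometry classes form an abelian group under tensor product, with neutral element $M(T)$. The top exterior power of a non-degenerate hermitian module is an element of this group, with the form
\[
(f_1\wedge\dots\wedge f_r,\ g_1\wedge\dots\wedge g_r)\longmapsto\det\bigl(\phi(f_i,g_j)\bigr).
\]
This operation turns orthogonal sums into tensor products. We apply it to \eqref{eq:herm} and cancel the determinant of $M(N_V)$. Since $M(T')$ has rank one, we obtain an isometry $M(T)\simeq M(T')$.

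Let $f\in M(T')$ be the image of $1$. Then $\phi(f,f)=1$, which says that $f$ is a Hodge isometry $T_\Q\simeq T'_\Q$. By construction, $f(T^\circ)\subset T'$.

\emph{Step 3: indices.} By \eqref{eq:disc},
\[
[T':f(T^\circ)]^2=\frac{\disc(T^\circ)}{\disc(T')}=\frac{\disc(T^\circ)}{\disc(T)}=[T:T^\circ]^2.
\]
The index $[T:T^\circ]$ divides a power of $c$. Hence $T'[1/c]=f(T^\circ[1/c])=f(T[1/c])$.
\end{proof}

In general, it is necessary to invert $c$.

\begin{example}\label{ex:sharp}
Let $\OO=\Z[i]$, and consider the two sublattices of index $7$
\[
\Lambda=\Z+7\OO,\qquad\Lambda'=\Z(1+i)+7\OO.
\]
Give them the Hodge structure of weight one defined by the complex structure of $\CC$, and the form $\frac17\operatorname{Im}(\bar xx')$. They are the unimodular Hodge lattices of the elliptic curves $\CC/\Lambda$ and $\CC/\Lambda'$.

These curves are not isomorphic. Indeed, $\OO\Lambda=\OO\Lambda'=\OO$, so a scalar $u$ with $u\Lambda=\Lambda'$ would be a unit of $\OO$. But $1+i$ lies in neither $\Lambda$ nor $i\Lambda$.

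Let $N=\OO$ with the form $-\operatorname{Im}(\bar zz')$. The matrix
\[
g=\begin{pmatrix}2+2i&7\\1&2-2i\end{pmatrix}\in\operatorname{SL}_2(\OO)
\]
preserves the hermitian form $|x|^2-7|z|^2$. Modulo $7$, it multiplies the first coordinate by the unit $2+2i$. It is therefore a Hodge isometry $\Lambda\perp N\simeq\Lambda'\perp N$, and $[\Lambda]=[\Lambda']$ in $G_1$.
\end{example}

\section{Hodge realisation with the cup product}\label{sec:real}
From now on, integral cohomology is taken modulo torsion. For a connected smooth projective variety $X$, put
\[
H^{(w)}(X)=\bigoplus_{k}H^{2k+w}(X,\Z)(k),\qquad (x,y)=\int_Xx\cup y.
\]
By Poincar\'e duality, this is a unimodular Hodge lattice of weight $w$. For disconnected $X$ we take the orthogonal sum over the components.

We use Bittner's presentation \cite[Theorem 3.1]{Bit04}. As an abelian group, $\KV$ is generated by the classes of smooth projective varieties, subject to $[\emptyset]=0$ and
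\begin{equation}\label{eq:bittner}
[\Bl_ZX]-[E]=[X]-[Z].
\end{equation}
Here $Z\subset X$ is a smooth closed subvariety and $E$ is the exceptional divisor.

\begin{proposition}\label{prop:real}
There is a unique group homomorphism $h_w\colon\KV\to G_w$ with $h_w([X])=[H^{(w)}(X)]$ for all smooth projective $X$. It satisfies $h_w(\LL a)=h_w(a)^-$ for all $a\in\KV$.
\end{proposition}
\begin{proof}
We check \eqref{eq:bittner}. The assignment is additive for disjoint unions, and the components of $Z$ can be blown up one at a time. So we may assume that $X$ and $Z$ are connected. The relation is trivial if $Z$ has codimension $r\le1$, so let $r\ge2$.

Write $\beta\colon\Bl_ZX\to X$, $j\colon E\to\Bl_ZX$ and $\pi\colon E\to Z$ for the natural maps, and put $\xi=-j^*[E]\in H^2(E,\Z)$. Then $\pi_*\xi^k=0$ for $k<r-1$, and $\pi_*\xi^{r-1}=1$. Put $A=H^{(w)}(Z)$. The projective bundle and blow-up formulas \cite[\S7.3.3]{Voi02} give decompositions of integral Hodge structures
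\begin{align*}
H^{(w)}(E)&=\bigoplus_{k=1}^{r}\xi^{k-1}\pi^*A,\\
H^{(w)}(\Bl_ZX)&=\beta^*H^{(w)}(X)\oplus B,\qquad B=\bigoplus_{k=1}^{r-1}j_*(\xi^{k-1}\pi^*A).
\end{align*}
With our Tate twists, each summand indexed by $k$ is a copy of the Hodge structure $A$.

For $x,y\in A$, we have
\[
(\xi^{k-1}\pi^*x,\ \xi^{l-1}\pi^*y)=\int_Zx\cup y\cup\pi_*\xi^{k+l-2}.
\]
This vanishes for $k+l\le r$ and equals $(x,y)_A$ for $k+l=r+1$. By Lemma \ref{lem:triangular},
\begin{equation}\label{eq:E}
[H^{(w)}(E)]=[A]+[A^-]+[A]+\cdots\qquad(r\text{ terms}).
\end{equation}

The map $\beta^*$ preserves the forms. Its image is orthogonal to $B$ by the projection formula, since $\pi_*\xi^{k-1}=0$ for $k\le r-1$. On $B$, the self-intersection formula gives
\[
\bigl(j_*(\xi^{k-1}\pi^*x),\ j_*(\xi^{l-1}\pi^*y)\bigr)=-\int_Zx\cup y\cup\pi_*\xi^{k+l-1}.
\]
This vanishes for $k+l\le r-1$ and equals $-(x,y)_A$ for $k+l=r$. By Lemma \ref{lem:triangular} again,
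\[
[H^{(w)}(\Bl_ZX)]-[H^{(w)}(X)]=[A^-]+[A]+\cdots\qquad(r-1\text{ terms}).
\]
By \eqref{eq:E}, the right-hand side is $[H^{(w)}(E)]-[A]$. So $h_w$ is well defined.

The computation that led to \eqref{eq:E} also applies to $X\times\PP^1\to X$, and gives
\[
h_w([X\times\PP^1])=h_w([X])+h_w([X])^-.
\]
The last assertion follows, since $[\PP^1]=1+\LL$.
\end{proof}

\begin{corollary}\label{cor:stable}
If $X$ and $Y$ are $L$-equivalent smooth projective varieties, then $H^{(w)}(X)\perp N\simeq H^{(w)}(Y)\perp N$ for some unimodular Hodge lattice $N$.
\end{corollary}
\begin{proof}
The map $a\mapsto a^-$ is an automorphism of $G_w$. So $\LL^k([X]-[Y])=0$ implies $h_w([X])=h_w([Y])$.
\end{proof}

\section{Applications and remaining cases}\label{sec:app}
\subsection{Curves}
For a connected smooth projective curve $C$, the Hodge lattice $H^{(1)}(C)=H^1(C,\Z)$ carries the same information as the principally polarised Jacobian of $C$. By the Torelli theorem, it determines $C$.

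\begin{theorem}\label{thm:curves}
Let $C$ and $C'$ be $L$-equivalent connected smooth projective curves. Suppose that $\End(J(C))$ is an order of index $c$ in the ring of integers of a number field. Then there is a Hodge isometry
\[
H^1(C,\Z[1/c])\simeq H^1(C',\Z[1/c]).
\]
If $c=1$, then $C\simeq C'$.
\end{theorem}
\begin{proof}
The endomorphism algebra of $V=H^1(C,\Q)$ is a field, so $V$ is simple. By Corollary \ref{cor:stable} and semisimplicity, $H^1(C',\Q)\simeq V$. Now apply Proposition \ref{prop:cancel} and, when $c=1$, the Torelli theorem.
\end{proof}

\begin{example}\label{ex:humbert}
This construction goes back to Humbert. Let $(J,\theta)$ be a principally polarised abelian surface with $\End(J)=\Z[\sqrt3]$, for instance a very general point of the corresponding Humbert surface. The unit $\varepsilon=2+\sqrt3$ is totally positive, so $\theta\circ\varepsilon$ is another principal polarisation. An automorphism $u$ of $J$ pulls $\theta$ back to $\theta\circ u^2$, and $\varepsilon$ is not a square. So the two polarisations are not isomorphic.

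As $J$ is simple, both polarised surfaces are Jacobians of curves $C,C'$ of genus two. These curves have isomorphic integral Hodge structures in every degree. By Theorem \ref{thm:curves}, they are not $L$-equivalent.
\end{example}

\subsection{Surfaces}
We need the following known results.
\begin{enumerate}
\item[(a)] The ring $\KV/(\LL)$ is the free abelian group on the stable birational classes of connected smooth projective varieties \cite{LL03}.
\item[(b)] Varieties of dimension at most one with the same class in $\KV$ are piecewise isomorphic \cite{LS10}.
\item[(c)] A principally polarised abelian variety is a product of indecomposable ones, uniquely up to order. The Jacobian of a connected smooth projective curve of positive genus is indecomposable \cite[\S3]{CG72}.
\end{enumerate}
Recall also that the base of the maximal rationally connected fibration is a stable birational invariant. Thus two non-uniruled varieties that are stably birational are birational.

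\begin{theorem}\label{thm:surfaces}
Let $X$ be a variety of dimension at most two whose base curves $C_1,\dots,C_m$ have maximal endomorphisms and pairwise non-isogenous Jacobians. If $[X]=[Y]$ in $\KV$, then $X$ and $Y$ are piecewise isomorphic.
\end{theorem}
\begin{proof}
The Hodge--Deligne polynomial shows that $\dim Y\le2$, and that $X$ and $Y$ have the same number of two-dimensional components. We first match these components birationally.

Let $F\subset\KV$ be the subgroup generated by the varieties of dimension at most one. It is spanned by $1$, $\LL$ and the classes of connected smooth projective curves of positive genus. By (a),
\begin{equation}\label{eq:F}
F\cap(\LL)=\Z\LL.
\end{equation}

Modulo $F$, the class $[X]$ is the sum of the classes of smooth projective models of its two-dimensional components, and likewise for $[Y]$. A non-ruled surface is not stably birational to a ruled surface, a curve or a point. So (a) gives a bijection between the non-ruled two-dimensional components of $X$ and of $Y$, under which corresponding components are birational. We remove isomorphic dense open subsets from these components, chosen disjoint from all other components. We may therefore assume that all two-dimensional components of $X$ and $Y$ are ruled.

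Let $C'_1,\dots,C'_{m'}$ be the base curves of $Y$. Let $a$ and $b$ be the numbers of rational two-dimensional components of $X$ and $Y$. Then
\[
[X]=\LL\sum_i[C_i]+a\LL^2+x,\qquad [Y]=\LL\sum_j[C'_j]+b\LL^2+y
\]
for some $x,y\in F$. Since $[X]=[Y]$, we have $x-y\in(\LL)$, so $x-y\in\Z\LL$ by \eqref{eq:F}. Hence
\[
\LL\Bigl(\sum_i[C_i]-\sum_j[C'_j]\Bigr)\in\Z[\LL].
\]
By Proposition \ref{prop:real}, the homomorphism $h_1$ vanishes on $\Z[\LL]$. It follows that the Hodge lattices
\[
H=H^1(C_1,\Z)\perp\dots\perp H^1(C_m,\Z),\qquad H'=H^1(C'_1,\Z)\perp\dots\perp H^1(C'_{m'},\Z)
\]
have the same class in $G_1$. In particular, they have the same rank.

By hypothesis, $V_i=H^1(C_i,\Q)$ is simple and occurs once in $H_\Q$. The endomorphism ring of $H_{V_i}=H^1(C_i,\Z)$ is the ring of integers of a number field. Proposition \ref{prop:cancel} therefore gives Hodge isometries $H^1(C_i,\Z)\simeq H'_{V_i}$.

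The sublattices $H'_{V_i}$ are mutually orthogonal by Lemma \ref{lem:isotypic}. Their sum is unimodular and has the same rank as $H'$, so it equals $H'$. Thus $H$ and $H'$ are Hodge isometric, that is,
\[
\prod_iJ(C_i)\simeq\prod_jJ(C'_j)
\]
as principally polarised abelian varieties. By (c) and the Torelli theorem, $m=m'$ and, after renumbering, $C_i\simeq C'_i$ for all $i$. Since $m+a=m'+b$, we also have $a=b$.

The two-dimensional components of $X$ and $Y$ are now birational in pairs. So there are isomorphic open subsets $U\subset X$ and $U'\subset Y$ whose complements have dimension at most one. These complements have the same class, and they are piecewise isomorphic by (b).
\end{proof}

\subsection{Other varieties}
Corollary \ref{cor:stable} and Proposition \ref{prop:cancel} apply in every dimension. For a K3 surface or a smooth cubic fourfold $X$, let $T(X)$ be the orthogonal complement of the Hodge classes in the middle integral cohomology. Its rationalisation is a simple Hodge structure.

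\begin{corollary}\label{cor:others}
Let $X$ and $Y$ be $L$-equivalent.
\begin{enumerate}
\item[i)] Suppose that $X$ and $Y$ are smooth cubic threefolds, and that $\End(H^3(X,\Z))$ is the ring of integers of a number field. Then $X\simeq Y$.
\item[ii)] Suppose that $X$ and $Y$ are both K3 surfaces or both smooth cubic fourfolds, and that $\End(T(X))$ is the ring of integers of a number field. Then $T(X)$ and $T(Y)$ are Hodge isometric.
\end{enumerate}
\end{corollary}
\begin{proof}
In i), we have $H^{(1)}(X)=H^3(X,\Z)(1)$. The proof of Theorem \ref{thm:curves} gives a Hodge isometry $H^3(X,\Z)\simeq H^3(Y,\Z)$, and a smooth cubic threefold is determined by its polarised intermediate Jacobian \cite{CG72}.

In ii), the Tate twist $V$ of $T(X)_\Q$ is the only non-trivial simple constituent of $H^{(0)}(X)_\Q$, and it occurs once. The corresponding statement holds for $Y$. Apply Proposition \ref{prop:cancel} to $V$ and the isometry of Corollary \ref{cor:stable}.
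\end{proof}

For K3 surfaces with $\End(T(X))=\Z$ and Picard rank different from $18$, part ii) is due to Meinsma \cite{Mei24}.

\subsection{What remains open}
The proof of Theorem \ref{thm:surfaces} shows that Question \ref{q} has a positive answer for all surfaces if the classes $\LL[C]$, for curves $C$ of positive genus, are linearly independent modulo $\Z[\LL]$. We have not proved this independence.

The homomorphisms $h_0$ and $h_1$ cannot prove it, because they take the same values on the two elliptic curves of Example \ref{ex:sharp}. We do not know whether those two curves are $L$-equivalent.

\begin{thebibliography}{99}
\bibitem{AMBOWZ22} N.~Arcila-Maya, C.~Bethea, M.~Opie, K.~Wickelgren and I.~Zakharevich, \emph{Compactly supported $\A^1$-Euler characteristic and the Hochschild complex}, Topology Appl. 316 (2022).
\bibitem{BL26} E.~Becerra and E.~Lupercio, \emph{Additive torsion in the Grothendieck ring of varieties}, arXiv:2612.41640.
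\bibitem{Bit04} F.~Bittner, \emph{The universal Euler characteristic for varieties of characteristic zero}, Compos. Math. 140 (2004), 1011--1032.
\bibitem{Bor18} L.~Borisov, \emph{The class of the affine line is a zero divisor in the Grothendieck ring}, J. Algebraic Geom. 27 (2018), 203--209.
\bibitem{BSY10} J.-P.~Brasselet, J.~Sch\"urmann and S.~Yokura, \emph{Hirzebruch classes and motivic Chern classes for singular spaces}, J. Topol. Anal. 2 (2010), 1--55.
\bibitem{CG72} C.~H.~Clemens and P.~A.~Griffiths, \emph{The intermediate Jacobian of the cubic threefold}, Ann. of Math. 95 (1972), 281--356.
\bibitem{Efi18} A.~I.~Efimov, \emph{Some remarks on L-equivalence of algebraic varieties}, Selecta Math. 24 (2018), 3753--3762.
\bibitem{HL18} B.~Hassett and K.-W.~Lai, \emph{Cremona transformations and derived equivalences of K3 surfaces}, Compos. Math. 154 (2018), 1508--1533.
\bibitem{KS18} A.~Kuznetsov and E.~Shinder, \emph{Grothendieck ring of varieties, D- and L-equivalence, and families of quadrics}, Selecta Math. 24 (2018), 3475--3500.
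\bibitem{LL03} M.~Larsen and V.~A.~Lunts, \emph{Motivic measures and stable birational geometry}, Mosc. Math. J. 3 (2003), 85--95.
\bibitem{LS10} Q.~Liu and J.~Sebag, \emph{The Grothendieck ring of varieties and piecewise isomorphisms}, Math. Z. 265 (2010), 321--342.
\bibitem{Mei24} R.~Meinsma, \emph{On L-equivalence for K3 surfaces and hyperk\"ahler manifolds}, arXiv preprint, 2024.
\bibitem{Voi02} C.~Voisin, \emph{Hodge theory and complex algebraic geometry I}, Cambridge University Press, 2002.
\end{thebibliography}
\end{document}
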